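\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\ind}{\perp\!\!\!\perp}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\title{When surrogate residuals characterize conditional independence between mixed data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The surrogate method studies partial association between mixed outcomes through the marginal association of their residuals. It rests on a one-way implication: conditionally independent outcomes have independent residuals. We determine when the converse holds. Each covariate value has a cut set, formed by the pairs of cumulative probabilities that the two regression models attain there. The converse requires these sets to be disjoint. Under a first-moment condition, disjointness is also sufficient, and the residual distribution then identifies the whole conditional distribution of the outcomes. The moment condition is automatic for the usual models, and no lower moment suffices. It follows that the converse holds for almost all regression coefficients if there are fewer continuous covariates than discrete outcomes, and never if there are more. We also show that an arbitrarily small perturbation of the residuals yields the equivalence for all outcome types and covariates, with only one of the two models required to be correct. A test based on the residuals alone is therefore consistent against every form of conditional dependence.

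\medskip\noindent
Keywords: conditional independence, covariate adjustment, identifiability, mixed data, partial copula, surrogate residual.
\end{abstract}

\section{Introduction}

Surveys of well-being and mental health record some outcomes as scores and others as binary or ordinal answers. Analysts want to know whether two such outcomes $Y_1,Y_2$ remain associated once covariates $X$ are accounted for. Building on Liu and Zhang (2018) and Liu et al.\ (2021), Li et al.\ (2023) approach this question through uniformly distributed surrogate residuals $R_1,R_2$. Their Theorem~1 says that the outcomes are independent given $X$ exactly when the residuals are independent given $X$, and that
\begin{equation}\label{forward}
Y_1\ind Y_2\mid X\quad\Longrightarrow\quad R_1\ind R_2 .
\end{equation}
Their measure, plot and test use only the unconditional distribution of $(R_1,R_2)$. Whether this reduction can hide an association depends on the converse of \eqref{forward}, which their theorem does not address.

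For continuous outcomes, the residual distribution is the partial copula (Bergsma, 2004; Song, 2009; Petersen and Hansen, 2021). The converse is known to fail there, although it holds if the conditional copula is assumed not to vary with $X$ (Spanhel and Kurz, 2016; Justus and Vieira, 2026). Patra et al.\ (2016) and Cai et al.\ (2022) recover an equivalence by keeping the covariates and requiring mutual independence of the two residuals and $X$.

A small example shows that discrete outcomes behave differently. Let both outcomes be binary, and write
\[
h_a(u)=\one\{u\le a\}-a .
\]
In a stratum where $P(Y_1=0)=a$, $P(Y_2=0)=b$ and the covariance is $c$, the residuals, shifted to the unit square, have density
\[
1+\frac{c\,h_a(u)h_b(v)}{a(1-a)b(1-b)} .
\]
Take two equally likely strata with opposite nonzero covariances. If both have $(a,b)=(0.5,0.5)$, the two densities average to one and the association disappears. If the second has $(a,b)=(0.6,0.5)$, its density has a corner there that the first cannot cancel. The location of the corner reveals the stratum, and its size reveals the covariance.

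We develop this observation in three steps. (i) Theorem~\ref{main} gives a necessary and sufficient condition for the converse of \eqref{forward}, under a moment condition whose order is optimal. (ii) Theorem~\ref{index} turns it into a dimension count for the usual regression models. (iii) Theorem~\ref{dither} removes both conditions by perturbing the residuals as little as we please, and allows one model to be wrong. In contrast to the work above, these results leave the conditional dependence unrestricted and use only two scalar residuals.

The closest precedent for the argument comes from forecast evaluation. Gneiting and Ranjan (2013) examined the jumps of the density of the randomized probability integral transform of one binary outcome. They showed that the transform is uniform only if the forecast is conditionally calibrated, and that this fails for three categories. Our sufficiency proof carries their idea to pairs of outcomes of general type. Our necessity proof uses the duality theory of Kellerer (1984).

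Section~2 fixes the setting, Section~3 presents the results, and Section~4 discusses their limits. All proofs are in the Appendix.

\section{Residuals and their cut sets}

Let $X\in\mathbb R^d$ have distribution $P_X$, and let $F_k(y;x)$ be the model for the distribution function of $Y_k$ given $X=x$. The models are Borel in $x$, and are correct unless stated otherwise. With independent $U(0,1)$ variables $V_1,V_2$, independent of the data, the residual of Li et al.\ (2023) is
\begin{equation}\label{res}
R_k=S_k-\tfrac12,\qquad S_k=(1-V_k)F_k(Y_k-;X)+V_kF_k(Y_k;X).
\end{equation}
Given $X$, the surrogate $S_k$ is uniform on $(0,1)$, and $Y_k=F_k^{-1}(S_k;X)$ almost surely (R\"uschendorf, 2009). Statements about conditional distributions are meant for $P_X$-almost every $x$.

We call the triple $(P_X,F_1,F_2)$ an \emph{adjustment}. It says nothing about the dependence between the outcomes. An adjustment is \emph{faithful} if
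\begin{equation}\label{equiv}
Y_1\ind Y_2\mid X\quad\Longleftrightarrow\quad R_1\ind R_2
\end{equation}
holds for every joint distribution compatible with it.

\begin{definition}
Let $Z_k(x)$ be what remains of $(0,1)$ after removing all \emph{jump intervals} $(F_k(y-;x),F_k(y;x))$. The \emph{cut set} of $x$ is $Z(x)=Z_1(x)\times Z_2(x)$. The adjustment is \emph{separated} if the sets $Z(x)$, $x\in\mathcal X_0$, are pairwise disjoint for some Borel set $\mathcal X_0$ with $P_X(\mathcal X_0)=1$.
\end{definition}

For an ordinal outcome, $Z_k(x)$ consists of the cumulative probabilities lying in $(0,1)$. For a continuous outcome it is all of $(0,1)$. For a nonnegative outcome whose only atom is a mass $p$ at zero, it is $[p,1)$.

Let $B_k(x)$ be the boundary of $Z_k(x)$ in $(0,1)$. For $a\in B_k(x)$, let $\delta_k(a;x)$ be the distance from $a$ to the rest of $B_k(x)\cup\{0,1\}$. In the ordinal case this is the smaller of the two adjacent category probabilities.

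\begin{definition}
The adjustment is \emph{regular} if, for every compact interval $L\subset(0,1)$, both of the following have finite mean under $P_X$:
\[
N_L(x)=\sum_{k=1}^2\#(B_k(x)\cap L),\qquad
D_L(x)=\sum_{\substack{a\in B_1(x)\cap L\\ b\in B_2(x)\cap L}}\frac1{\max\{\delta_1(a;x),\delta_2(b;x)\}} .
\]
\end{definition}

Both functions are bounded if one outcome has at most one boundary point and the other has boundedly many. Regularity is therefore automatic when one outcome is continuous, binary or zero-inflated continuous, and the other is of one of these types or has a fixed finite set of categories. Section~3.2 verifies it for the standard models of two ordinal outcomes.

\section{Methodology}

\subsection{A necessary and sufficient condition}

\begin{theorem}\label{main}
\textup{(a)} Every faithful adjustment is separated.

\textup{(b)} For a given separated and regular adjustment, the distribution of $(R_1,R_2)$ determines the conditional distribution of $(Y_1,Y_2)$ given $X$.

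In particular, a regular adjustment is faithful if and only if it is separated.
\end{theorem}

Part (a) holds for completely arbitrary outcome distributions. Part (b) says more than the converse of \eqref{forward}: the residual distribution also determines at which covariate values the outcomes are associated, and in what way. For binary outcomes we can say exactly what residual independence means, whether or not the adjustment is separated.

\begin{corollary}\label{binary}
If both outcomes are binary and $p_k(x)=P(Y_k=0\mid X=x)$, then $R_1\ind R_2$ if and only if $Y_1\ind Y_2\mid(p_1(X),p_2(X))$.
\end{corollary}

\begin{remark}\label{ext}
The proof has two extensions. (i) For $K$ outcomes whose pairs are all separated and regular, the distribution of $(R_1,\dots,R_K)$ determines that of $(Y_1,\dots,Y_K)$ given $X$. (ii) For separated and regular working models, \eqref{equiv} remains true if one model is correct and the true conditional distribution of the other outcome has a uniformly bounded density with respect to its model.
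\end{remark}

One might hope that separation alone characterizes faithfulness. The next result shows that it does not, and that both moments in the definition of regularity have the right order.

\begin{proposition}\label{sharp}
For each of the following properties there is a separated adjustment that has it and is not faithful:

\textup{(a)} both outcomes have three categories, and $\E D_L(X)^\gamma<\infty$ for all $L$ and all $0<\gamma<1$;

\textup{(b)} $D_L=0$, and $\E N_L(X)^\gamma<\infty$ for all $L$ and all $0<\gamma<1$.
\end{proposition}

The example in (a) becomes faithful when $P_X$ is reweighted without changing its null sets. Hence no criterion involving only the cut sets and the null sets of $P_X$ can cover all adjustments.

For finitely many strata, the converse has a quantitative form that needs no regularity. Put
\[
\Delta(x)=\sup_{y_1,y_2}\big|P(Y_1\le y_1,Y_2\le y_2\mid X=x)-F_1(y_1;x)F_2(y_2;x)\big| .
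\]
Let $\nu$ be the distribution of $(S_1,S_2)$ minus the uniform distribution, and let $\|\nu\|$ be the total mass of $|\nu|$.

\begin{proposition}\label{stable}
If $X$ takes finitely many values and their cut sets are at least $\delta>0$ apart in the maximum norm, then
\[
\E\Delta(X)\le\Big(1+\frac1{2\delta}\Big)^2\|\nu\| .
\]
The order $\delta^{-2}$ cannot be improved, even for binary outcomes and four strata.
\end{proposition}

\subsection{Commonly used regression models}

Suppose that $q\in\{0,1,2\}$ of the outcomes are discrete and that the others have continuous conditional distribution functions. Let each discrete outcome have $J_k\ge2$ categories, with
\begin{equation}\label{glm}
F_k(j;x)=G_{kj}(\alpha_k+\beta_k^Tx),\qquad 1\le j<J_k ,
\end{equation}
where $G_{k1}<G_{k2}<\cdots$ are decreasing bijections from $\mathbb R$ onto $(0,1)$. This covers the logit and probit models, their cumulative versions, the adjacent category logit model, and the stereotype model with strictly ordered scores. If $X$ is bounded we also allow $J_k=\infty$, as in Poisson regression.

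\begin{theorem}\label{index}
Every such adjustment is regular.

\textup{(a)} If $P_X$ is concentrated on a set of zero $q$-dimensional Hausdorff measure, the adjustment is faithful for Lebesgue-almost all values of the coefficients in \eqref{glm}.

\textup{(b)} If $P_X$ has a nonzero absolutely continuous component on an affine subspace of dimension greater than $q$, the adjustment is faithful for no value of the coefficients.
\end{theorem}

\begin{table}[h]
\centering
\caption{The converse of \eqref{forward} for nonconstant $X$, when $c$ covariates have a joint density and the rest are discrete. ``Holds'' refers to almost all coefficients and ``fails'' to all. Borderline cases depend on the model and are decided by Theorem~\ref{main}.}\label{tab}
\medskip
\begin{tabular}{lcccc}
\toprule
Outcomes & $c=0$ & $c=1$ & $c=2$ & $c\ge3$\\
\midrule
discrete, discrete & holds & holds & borderline & fails\\
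discrete, continuous & holds & borderline & fails & fails\\
continuous, continuous & fails & fails & fails & fails\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab} summarizes the result. Its last row follows from Theorem~\ref{main}(a), since every cut set is then the whole square. The survey analyzed by Li et al.\ (2023) belongs to the first column when age is counted in years. For almost all coefficients, the converse holds for the five pairs of outcomes that include \emph{anxiety} or \emph{satisfaction}. It fails for the pair of continuous scores, \emph{well-being} and \emph{depression}.

\subsection{A residual that is always faithful}

When the models do not supply disjoint cut sets, the simulation step can supply them. Fix a Borel injection $x\mapsto(b_1(x),b_2(x),\dots)$ of $\mathbb R^d$ into $\{0,1\}^{\mathbb N}$. For a finite word $w$ in the digits $0,1,2$, define, in base three,
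\[
\theta(x,w)=0.\,w\,2\,b_1(x)\,b_2(x)\cdots\ \in(0,1).
\]
The last digit $2$ marks the end of $w$, so $\theta$ is injective. For each $x$, its values are dense in $(0,1)$.

\begin{definition}
Fix an integer $m\ge1$. For each outcome, independently draw a word $W_k$ from a distribution that charges every finite word. Divide the unit interval into cells at the points $\{i+\theta(X,W_k)\}/m$, $0\le i<m$. Draw $\tilde S_k$ uniformly from the cell containing $S_k$. The \emph{dithered residual} is $\tilde R_k=\tilde S_k-1/2$.
\end{definition}

\begin{theorem}\label{dither}
Let $P_X$ and the outcome types be arbitrary. Suppose that the true conditional distribution of each outcome is absolutely continuous with respect to its model.

\textup{(a)} We have $|\tilde R_k-R_k|\le1/m$. If model $k$ is correct, $\tilde R_k$ is uniform on $(-1/2,1/2)$ and independent of $X$.

\textup{(b)} If at least one model is correct, then
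\[
Y_1\ind Y_2\mid X\quad\Longleftrightarrow\quad\tilde R_1\ind\tilde R_2 .
\]

\textup{(c)} For any given adjustment with both models correct, the distribution of $(\tilde R_1,\tilde R_2)$ determines the conditional distribution of $(Y_1,Y_2)$ given $X$.
\end{theorem}

Absolute continuity is automatic for a correct model. For a categorical outcome it holds whenever the model gives every category positive probability. Part (b) thus gives an equivalence under weaker assumptions than those used by Li et al.\ (2023) for \eqref{forward}.

\begin{remark}
Dithering may reverse the order of two nearby surrogates, and this is unavoidable. Suppose that a residual, generated from $(Y_k,X)$ and its own noise, is uniform on $(0,1)$ and respects the order of $Y_k$, given $X=x$. Then $\{Y_k\le y\}$ must correspond to the interval $(0,F_k(y;x))$. The residual therefore has the same conditional distribution as $S_k$, and Theorem~\ref{main}(a) applies.
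\end{remark}

\subsection{Inference}

Kendall's tau can vanish for dependent residuals, so we use a measure of the type studied by Blum et al.\ (1961):
\[
\mathcal H=\int_0^1\!\!\int_0^1\{P(S_1\le u,S_2\le v)-uv\}^2\,du\,dv .
\]
Split an i.i.d.\ sample of size $n$ into halves. Compute $\hat S_{ki}$ from \eqref{res}, using a model $\hat F_k$ fitted to the half that does not contain observation $i$. With $\kappa(s,t)=1/3-\max(s,t)+(s^2+t^2)/2$, set
\[
\hat{\mathcal H}=n^{-2}\sum_{i,j}\kappa(\hat S_{1i},\hat S_{1j})\,\kappa(\hat S_{2i},\hat S_{2j}).
\]
Let $e_k$ be the $L^2(P_X)$ norm of $\sup_y|\hat F_k(y;x)-F_k(y;x)|$, maximized over the two fits.

\begin{theorem}\label{test}
If $e_1+e_2=o_p(1)$, then $\hat{\mathcal H}-\mathcal H=o_p(1)$. If in addition $Y_1\ind Y_2\mid X$ and $\sqrt n\,e_1e_2=o_p(1)$, then
\[
n\hat{\mathcal H}\ \xrightarrow{d}\ \sum_{j,l\ge1}\frac{\xi_{jl}^2}{\pi^4j^2l^2},
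\]
where the $\xi_{jl}$ are independent standard normal variables. The same statements hold for dithered residuals with fixed $m$.
\end{theorem}

The test that compares $n\hat{\mathcal H}$ with a quantile of this limit needs no bootstrap. The product condition is familiar from Shah and Peters (2020) and Petersen and Hansen (2021), and Ghoudi et al.\ (2024) obtain limits of this kind for randomized residuals of time series models. What our equivalences add is the power. Provided $e_1+e_2=o_p(1)$, the test is consistent against \emph{every} conditionally dependent distribution if the adjustment is faithful or the residuals are dithered.

\section{Discussion}

The cut points of a discrete outcome leave a trace of the covariates in the joint distribution of the residuals, although each residual alone is independent of them. For regular adjustments, this trace recovers the conditional distribution exactly when the cut sets are disjoint. Otherwise, dithering can create such a trace.

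These are results on identification and consistency. Proposition~\ref{stable} shows that the signal may be weak when cut points are close together, as they will be when there are many strata. Likewise, we claim no rate of power for the dithered residual. The equivalences concern independence of the residuals, so a zero value of the $\mathcal T$-measure of Li et al.\ (2023) still does not imply conditional independence.

\appendix
\section{Proofs}

\subsection{Preliminaries}

The set $Z_k(x)$ is the zero set in $(0,1)$ of $d_k(u;x)=\inf_{y\in\mathbb Q}|F_k(y;x)-u|$, which is continuous in $u$ and Borel in $x$. Hence the graphs of $Z_k$ and $B_k$ are Borel, as is $\{x:I\subset Z_k(x)\}$ for an open interval $I$.

Call a signed measure $\lambda$ on $(0,1)^2$ \emph{flat at $x$} if $\lambda(\cdot\times C)$ is a multiple of Lebesgue measure on each jump interval of $F_1(\cdot;x)$, for every Borel $C$, and likewise in the second coordinate. By \eqref{res}, the conditional distribution $\lambda_x$ of $(S_1,S_2)$ is flat at $x$.

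Conversely, every Borel family of flat densities with uniform margins arises from outcomes with the prescribed margins. Indeed, draw $(U_1,U_2)$ from the density and put $Y_k=F_k^{-1}(U_k;x)$. Then $S_k=U_k$ almost surely outside the jump intervals, and inside one, $S_k$ is an independent uniform redraw. By flatness, this leaves the joint distribution unchanged.

\begin{lemma}\label{cancel}
Let $\Xi$ be a random element of a Polish space, and let $O$ be $(0,1)$ or $(0,1)^2$. Let $\Gamma_\xi\subset O$ be pairwise disjoint sets with Borel graph. Let $\mu_\xi$ be a measurable family of locally finite signed measures concentrated on $\Gamma_\xi$, with $\E|\mu_\Xi|(K)<\infty$ for compact $K\subset O$. If $\E\mu_\Xi(K)=0$ for all compact $K\subset\bigcup_\xi\Gamma_\xi$, then $\mu_\Xi=0$ almost surely.
\end{lemma}

\begin{proof}
For Borel $A$, the set $\Gamma_A=\bigcup_{\xi\in A}\Gamma_\xi$ is an injective continuous image of a Borel set, and so is Borel by the Lusin--Souslin theorem. For a compact rational box $C\subset O$, disjointness and inner regularity give
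\[
\E\{\one_A(\Xi)\mu_\Xi(C)\}=\E\mu_\Xi(C\cap\Gamma_A)=0 .
\]
Since $A$ is arbitrary, almost surely $\mu_\Xi$ vanishes on all these boxes.
\end{proof}

\subsection{Proof of Theorem \ref{main} and its consequences}

\begin{lemma}\label{core}
Let the adjustment be separated and regular. Let $\nu_x$ be a measurable family of signed measures, flat at $x$ and with zero margins, such that both margins of $|\nu_x|$ have densities bounded by a constant $M$. If $\E\nu_X=0$, then $\nu_X=0$ almost surely.
\end{lemma}

\begin{proof}
We consider only $x\in\mathcal X_0$, and may assume that $N_L(x)<\infty$ for all $L$.

\emph{Step 1: the continuous parts.} Fix rational open intervals $I'\subset I\subset(0,1)$, and put $\varphi=|I|\one_{I'}-|I'|\one_I$. Let $g_x$ be the density of $C\mapsto\int\varphi(u)\one_C(v)\,d\nu_x$. Then $|g_x|\le M$, $\int g_x=0$ and $\E g_X=0$. By flatness, $g_x$ is constant on each jump interval of $F_2(\cdot;x)$, and $g_x=0$ unless $I$ meets $Z_1(x)$.

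We claim that $g_x=0$ for almost every $x$ in $A=\{x:I\subset Z_1(x)\}$. By separation, the sets $Z_2(x)$, $x\in A$, are pairwise disjoint, and
\begin{equation}\label{disj}
Z_2(x)\cap Z_2(x')=\emptyset\qquad\text{if }x\in A,\ x'\ne x,\ g_{x'}\ne0 .
\end{equation}
A rational open interval $J$ lies in $Z_2(x)$ for at most one $x\in A$. If it does, \eqref{disj} makes every other $g_{x'}$ constant on $J$, so $P_X(\{x\})g_x$ is constant on $J$ too. Discard countably many points of zero mass. Then, for every $x\in A$, the function $g_x$ is locally constant off $B_2(x)$. Its distributional derivative is an atomic measure $\mu_x$ on $B_2(x)$, with $|\mu_x|(L)\le2MN_L(x)$.

Let $K\subset\bigcup_{x\in A}Z_2(x)$ be compact, and put $\psi_n(v)=\{1-n\dist(v,K)\}_+$. For large $n$, these functions are supported in a fixed compact interval $L\subset(0,1)$. For $x\in A$,
\[
\int\psi_n'g_x=-\int\psi_n\,d\mu_x\longrightarrow-\mu_x(K),
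\]
and the terms are bounded by $2MN_L(x)$.

Now let $x\notin A$ and $g_x\ne0$. By \eqref{disj}, $K$ misses the relatively closed set $Z_2(x)$. Thus $\psi_n$ eventually vanishes on $Z_2(x)$, and then $\int\psi_n'g_x=0$. To dominate this integral, cut $L$ at $B_2(x)$ into at most $N_L(x)+1$ open intervals. Each lies in a jump interval or in $Z_2(x)$. In the first case $g_x$ is constant there, and the contribution is at most $M$ in absolute value. In the second case the interval misses $K$, so $\psi_n$ has variation at most $2$ on it. Hence $|\int\psi_n'g_x|\le2M\{N_L(x)+1\}$.

Dominated convergence in $\E\int\psi_n'g_X=0$ gives $\E\{\one_A(X)\mu_X(K)\}=0$. By Lemma~\ref{cancel}, $g_x$ is constant, and hence zero, for almost every $x\in A$.

Apply the claim to all rational $I'\subset I$, and use flatness. For almost every $x$ and every Borel $C$, the measure $\nu_x(\cdot\times C)$ is then a multiple of Lebesgue measure on each component of $(0,1)\setminus B_1(x)$. The same holds in the second coordinate.

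\emph{Step 2: the corners.} By Step 1, $\nu_x$ has a density $f_x$ that is constant on each product $I\times J$ of such components. Since $|\nu_x|(I\times J)\le M\min(|I|,|J|)$, we have $|f_x|\le M/\max(|I|,|J|)$ there. The distribution $\eta_x=\partial_u\partial_vf_x$ is an atomic measure on $B_1(x)\times B_2(x)\subset Z(x)$. Its mass at $(a,b)$ is
\[
f_x(a+,b+)-f_x(a+,b-)-f_x(a-,b+)+f_x(a-,b-).
\]
Thus $|\eta_x|(L^2)\le4MD_L(x)$, and $\E\eta_X$ is locally finite. It is zero, because $\E\int\Psi\,d\eta_X=\int\partial_u\partial_v\Psi\,d(\E\nu_X)=0$ for smooth compactly supported $\Psi$. Lemma~\ref{cancel} gives $\eta_X=0$ almost surely. So $f_x$ is the sum of a function of $u$ and a function of $v$. Having zero margins, it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Suppose that two compatible joint distributions give the same residual distribution. Apply Lemma~\ref{core} to $\lambda_x-\lambda_x'$ with $M=2$, and use $Y_k=F_k^{-1}(S_k;X)$. Taking the second distribution to be the conditionally independent one, for which $\lambda'_x$ is uniform, gives \eqref{equiv}.
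\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
We use the following consequence of Kellerer's (1984) duality theorem; see Beiglb\"ock et al.\ (2009, Proposition~2.1). A Borel set $E\subset\mathbb R^d\times\mathbb R^d$ either lies in $(N\times\mathbb R^d)\cup(\mathbb R^d\times N)$ for some $P_X$-null set $N$, or has positive mass under a probability measure $\Pi$ with both margins $P_X$.

Let $E_r$ be the set of pairs $x\ne x'$ such that, for both $k$, the function $d_k(\cdot;x)+d_k(\cdot;x')$ has a zero in $[1/r,1-1/r]$. Let $a_k(x,x')$ be the smallest such zero. The set $E_r$ and the functions $a_k$ are Borel, since the minimum of a continuous function over an interval is its infimum over a countable dense subset.

If the adjustment is not separated, the first alternative fails for $E=\bigcup_rE_r$. Hence there are $\Pi$, $r$ and disjoint balls $A,A'$ such that $E^*=E_r\cap(A\times A')$ has positive $\Pi$-measure. Let $(X,X')\sim\Pi$, and define
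\begin{align*}
T(u,v)&=\one_{E^*}(X,X')\,h_{a_1(X,X')}(u)\,h_{a_2(X,X')}(v),\\
f_x&=\one_A(x)\,\E(T\mid X=x)-\one_{A'}(x)\,\E(T\mid X'=x).
\end{align*}
Then $|f_x|\le1$, the margins of $f_x$ vanish, and $\E f_X=0$. Moreover $f_x$ is flat at $x$, because $a_k(x,x')$ belongs to both $Z_k(x)$ and $Z_k(x')$. Thus $1+f_x$ is the conditional surrogate density of a compatible joint distribution, under which $R_1\ind R_2$. However, for $x\in A$,
\[
\iint uv\,f_x(u,v)\,du\,dv=\tfrac14\E\{\one_{E^*}\,a_1(1-a_1)a_2(1-a_2)\mid X=x\},
\]
which is positive with positive probability. The surrogates, and therefore the outcomes, are conditionally dependent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{binary} and Remark \ref{ext}]
For the corollary, take $(p_1(X),p_2(X))$ as the covariate. The models remain correct and the residuals are unchanged. Each cut set is empty or consists of the covariate value itself, so Theorem~\ref{main} applies.

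For (i), use induction on $K$. Apply Lemma~\ref{core} to $(\lambda_x-\lambda'_x)(\cdot\times C)$ for each rational box $C$ in the last $K-2$ coordinates. Its margins vanish by the induction hypothesis.

For (ii), apply the lemma to $\lambda_x$ minus the product of its margins. One margin is uniform for every $x$. The mean of this difference is therefore the distribution of $(S_1,S_2)$ minus the product of its margins.
\end{proof}

\subsection{Proof of Proposition \ref{sharp}}

(a) Let $s_n=3^{-(n+1)^2}$, and start from the square $Q_0=[1/3,2/3]^2$ of generation $0$. Each square of generation $n$ has side $s=s_n$. Its four corner squares of side $t=s_{n+1}$ belong to generation $n+1$. Divide the remaining cross into three rectangles, in local coordinates
\[
[t,s-t]\times[0,s],\qquad[0,t]\times[t,s-t],\qquad[s-t,s]\times[t,s-t].
\]
Their twelve corners are exactly the corners of the four small squares that are not corners of the large one. A corner of a square remains a corner in all later generations. So, if $Q_1,Q_2,\dots$ lists all these rectangles, no two of $Q_0,Q_1,\dots$ share a corner. Since $4^ns_n^2\to0$,
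\begin{equation}\label{tile}
\one_{Q_0}=\sum_{i\ge1}\one_{Q_i}\quad\text{in }L^1 .
\end{equation}
Write $Q_i=I_i\times J_i$, with longer side $\ell_i$. For all $\gamma<1$ we have $\sum_i\ell_i^{1-\gamma}<\infty$, because $\sum_n4^ns_n^{1-\gamma}<\infty$.

Let $P(X=i)$ be proportional to $\ell_i$. Given $X=i$, let the cumulative probabilities of $Y_1$ and $Y_2$ be the endpoints of $I_i$ and $J_i$. This adjustment is separated. Also $D_L(i)\le4/\ell_i$, which gives the stated moments. With $\sigma_0=-1$ and $\sigma_i=1$ for $i\ge1$, the functions
\[
1+\frac{\sigma_i}{2\ell_i}\{\one_{I_i}(u)-|I_i|\}\{\one_{J_i}(v)-|J_i|\}
\]
are nonnegative, nonconstant, flat densities with uniform margins. Centering \eqref{tile} in both coordinates shows that their mixture equals $1$. The adjustment is therefore not faithful. If instead $P(X=i)$ is proportional to $\ell_i^2$, it is regular and hence faithful.

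(b) Let $w_n$, $n\ge1$, be probabilities proportional to $2^{-n^2}$. We construct continuous functions $H_n$ on $[0,1]$ whose partial sums $r_n$ satisfy $\|r_n\|_\infty\le w_{n+1}$. Let $H_1$ be $w_2$ times a Cantor function. Given $r_n$, take a partition on whose intervals $r_n$ oscillates by at most $w_{n+2}/2$. Inside each interval choose a Cantor set disjoint from all earlier ones. Let $H_{n+1}$ equal $-r_n$ at the partition points, and interpolate monotonically by Cantor functions on the chosen sets. Then $\|r_{n+1}\|_\infty\le w_{n+2}$. By induction, $\|H_n\|_\infty\le w_n$ and $H_n$ has variation at most $2^n$. Also $\sum_nH_n=0$.

Let $X=n+t$, where $n$ has probability $w_n$ and $t$ is uniform on $(0,1)$. Put
\[
g_x(u)=\lfloor H_n(u)/w_n+t\rfloor,\qquad Z_1(x)=\{u\in(0,1):H_n(u)/w_n+t\in\mathbb Z\}.
\]
Off its Cantor sets, $H_n$ takes countably many values. So, apart from countably many $t$, the set $Z_1(x)$ is finite and lies in those Cantor sets. These sets $Z_1(x)$ are pairwise disjoint. Take them as the cumulative probabilities of $Y_1$, and let $Y_2$ be continuous, so that $D_L=0$.

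Counting crossings on each monotone piece shows that $\#Z_1(x)$ has mean at most $2^n/w_n$ over $t$. By Jensen's inequality, $\E N_L(X)^\gamma\le\sum_nw_n^{1-\gamma}2^{n\gamma}<\infty$. Finally, $|g_x|\le1$ and $\E g_X=\sum_nH_n=0$. The flat densities $1+\{g_x(u)-\int g_x\}h_{1/2}(v)$ thus have uniform margins and mixture $1$. They are nonconstant for $n=1$ and $t>1-w_2/w_1$.\qed

\subsection{Proof of Proposition \ref{stable}}

Let $\nu_x$ be $\lambda_x$ minus the uniform distribution. If a Lipschitz function $\varphi$ vanishes on $Z_1(x)\cup\{0,1\}$, then $\varphi'$ is zero almost everywhere on $Z_1(x)$ and integrates to zero over each jump interval. By flatness,
\begin{equation}\label{vanish}
\int\varphi'(u)g(v)\,d\nu_x=0\quad\text{for all bounded Borel }g ,
\end{equation}
and likewise in the second coordinate.

Each nonzero difference in the definition of $\Delta(x)$ equals $\int h_a(u)h_b(v)\,d\nu_x$ for some $(a,b)\in Z(x)$. For each $x$ with nonempty cut set, choose $(a,b)=(a_x,b_x)\in Z(x)$ and put
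\[
\varphi_x(u)=\{\min(u,a)-au\}\,\{1-2\dist(u,Z_1(x))/\delta\}_+ .
\]
Define $\psi_x$ in the same way from $b$ and $Z_2(x)$. Both derivatives are bounded by $1+1/(2\delta)$. The first factor of $\varphi_x$ has derivative $h_a$, so \eqref{vanish} gives
\[
\int\varphi_x'(u)\psi_x'(v)\,d\nu_x=\int h_a(u)h_b(v)\,d\nu_x .
\]
For $x'\ne x$, the sets $Z_k(x)$ and $Z_k(x')$ are at least $\delta$ apart for some $k$, so the integral on the left vanishes when taken against $\nu_{x'}$. The functions $\varphi_x'(u)\psi_x'(v)$ are carried by the disjoint open $\delta/2$-neighborhoods of the cut sets. Summing them with suitable signs and integrating against $\nu=\E\nu_X$ gives
\[
\sum_xP(X=x)\Big|\int h_{a_x}(u)h_{b_x}(v)\,d\nu_x\Big|\le\Big(1+\frac1{2\delta}\Big)^2\|\nu\| .
\]
Taking the supremum over the chosen points proves the bound.

For sharpness, use four equally likely strata with cut points $(a,b)\in\{(1\pm\delta)/2\}^2$. Give them the densities $1\pm h_a(u)h_b(v)$, with the plus sign when $a=b$. Then $\Delta\equiv(1-\delta^2)^2/16$, whereas $\|\nu\|=\delta^2(1-\delta)^2$.\qed

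\subsection{Proof of Theorem \ref{index}}

If $B_k(x)$ meets $L$, the linear predictor lies in a fixed compact set, because $J_k$ is finite or $X$ is bounded. On that set only finitely many $G_{kj}$ enter $L$, and the adjacent category probabilities are bounded below. So $N_L$ and $D_L$ are bounded.

(a) Let $A$ be a Borel set of full probability and zero $q$-dimensional measure. Necessarily $q\ge1$. Fix $x\in A$, and replace each $\alpha_k$ by $t_k=\alpha_k+\beta_k^Tx$. This change of variables preserves Lebesgue measure. If $Z(x)$ meets $Z(x')$, then for each discrete outcome
\[
\beta_k^T(x'-x)\in\{G_{kj'}^{-1}(G_{kj}(t_k))-t_k:\ j,j'\},
\]
which is a countable set once $t_k$ is fixed.

Fix $c\in\mathbb R^q$. We show that the slopes satisfying $(\beta_k^Tz)_k=c$ for some nonzero $z\in A-x$ form a null set, by a covering argument familiar from embedding theory (Sauer et al., 1991; Bara\'nski et al., 2020). It suffices to treat $|\beta_k|\le r$ and $|z|\ge1/r$. Cover these $z$ by balls with radii $\rho_i$ and centers $z_i$, where $|z_i|\ge1/r$ and $\sum_i\rho_i^q$ is arbitrarily small. The slopes in question satisfy $|\beta_k^Tz_i-c_k|\le r\rho_i$ for all $k$, for some $i$. Their measure is at most a constant times $\sum_i\rho_i^q$, and so is zero.

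Thus, for each $x\in A$ and almost all coefficients, $Z(x)$ meets no $Z(x')$ with $x'\in A\setminus\{x\}$. The exceptional pairs of $x$ and coefficients form an analytic, hence universally measurable, set. By Fubini's theorem, for almost all coefficients the exceptional $x$ form a $P_X$-null set. The adjustment is then separated, and Theorem~\ref{main} applies.

(b) Any Borel set $\mathcal X_0$ of full probability has positive Lebesgue measure in the subspace. Some direction in the subspace is orthogonal to all $q$ slope vectors. By Fubini's theorem, a line in that direction contains two points of $\mathcal X_0$. They have the same nonempty cut set, so Theorem~\ref{main}(a) applies.\qed

\subsection{Proof of Theorem \ref{dither}}

Cells have length at most $1/m$, and redrawing within cells preserves the uniform distribution. This proves (a). Let $\mathsf K_x$ be the Markov kernel that takes $S_k$ to $\tilde S_k$ when $X=x$.

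\emph{Claim.} Let $X$ have any distribution, and let $\sigma_x$ be a measurable family of atomless signed measures on $(0,1)$ with mass zero and total variation at most $2$. If $\E(\sigma_X\mathsf K_X)=0$, then $\sigma_X=0$ almost surely.

Given the word $w$, redrawing turns $\sigma_x$ into a step density $f_{x,w}$. Its derivative is an atomic measure on the grid of $(x,w)$, and these grids are pairwise disjoint because $\theta$ is injective. On $[\varepsilon,1-\varepsilon]$ the derivative has total variation at most $4m/\min(\varepsilon,1/m)$. Its mean over $(X,W)$ is zero. By Lemma~\ref{cancel}, for almost every $x$ and every $w$, the function $f_{x,w}$ is constant and hence zero. So $\sigma_x((0,t])=0$ at every grid point $t$. These points are dense as $w$ varies, which proves the claim.

For (b), let $\nu_x$ be $\lambda_x$ minus the product of its margins. For (c), let it be the difference $\lambda_x-\lambda_x'$ for two compatible joint distributions. In both cases $\nu_x$ has zero margins, and the margins of $|\nu_x|$ are absolutely continuous. Put $\tilde\nu=\E\{\nu_X(\mathsf K_X\otimes\mathsf K_X)\}$. In (c), this is the difference between the two distributions of $(\tilde S_1,\tilde S_2)$. In (b), one conditional margin is uniform, so $\tilde\nu$ is the distribution of $(\tilde S_1,\tilde S_2)$ minus the product of its margins. By absolute continuity, $Y_k=F_k^{-1}(S_k;X)$ still holds almost surely. It therefore remains to show that $\tilde\nu=0$ implies $\nu_X=0$ almost surely.

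Let $\nu_x^*$ be $\nu_x$ with $\mathsf K_x$ applied to the second coordinate only. Applying the claim to $\nu_x^*(\cdot\times I)$, for each rational interval $I$, gives $\nu_x^*=0$ for almost every $x$. Fix such an $x$, and apply the claim to $\nu_x(I\times\cdot)$ with $X$ degenerate at $x$. This gives $\nu_x=0$.\qed

\subsection{Proof of Theorem \ref{test}}

Work in $L^2((0,1)^2)$. Let $\zeta_i(u,v)=h_u(S_{1i})h_v(S_{2i})$, and define $\hat\zeta_i$ from the fitted surrogates with the same $V_{ki}$. Since $\kappa(s,t)=\int h_u(s)h_u(t)\,du$, we have $\hat{\mathcal H}=\|n^{-1}\sum_i\hat\zeta_i\|^2$ and $\mathcal H=\|\E\zeta_1\|^2$.

Consider one half of the sample, and let $\E^*$ denote expectation given the fit from the other half. With $\epsilon_k(x)=\sup_y|\hat F_k(y;x)-F_k(y;x)|$, we have $|\hat S_{ki}-S_{ki}|\le\epsilon_k(X_i)$. Hence
\begin{equation}\label{close}
\E^*\|\hat\zeta_i-\zeta_i\|^2\le2\sum_k\E^*|\hat S_{ki}-S_{ki}|\le2(e_1+e_2).
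\end{equation}
Consistency follows from \eqref{close} and the law of large numbers.

We also have $|\E^*\{h_u(\hat S_{ki})\mid X_i\}|\le\epsilon_k(X_i)$. Under conditional independence, $\E\zeta_i=0$, and the Cauchy--Schwarz inequality gives $\|\E^*\hat\zeta_i\|\le e_1e_2$. Summing over the half,
\[
\E^*\Big\|n^{-1/2}\sum_i(\hat\zeta_i-\zeta_i)\Big\|^2\le2(e_1+e_2)+ne_1^2e_2^2=o_p(1).
\]
We may thus replace $\hat\zeta_i$ by $\zeta_i$ in both halves and apply the central limit theorem in Hilbert space. The covariance operator of $\zeta_i$ is the tensor square of that of the Brownian bridge, whose eigenvalues are $(\pi j)^{-2}$. This gives the stated limit.

For dithered residuals, use the same words and the same final uniform draws for the true and fitted surrogates. The two results coincide unless a grid point lies within $\epsilon_k(X_i)$ of $S_{ki}$, which has probability at most $2me_k$. So \eqref{close} holds with an extra factor $2m$. Given the covariate and the word, dithering interpolates the distribution function of $\hat S_{ki}$ linearly between grid points, with values $0$ and $1$ at the ends. The bound $\epsilon_k(X_i)$ on the conditional mean is therefore preserved, and the rest of the argument is unchanged.\qed

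\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bara\'nski, K., Gutman, Y., and \'Spiewak, A. (2020). A probabilistic Takens theorem. \emph{Nonlinearity}, 33.

Beiglb\"ock, M., Goldstern, M., Maresch, G., and Schachermayer, W. (2009). Optimal and better transport plans. \emph{J. Funct. Anal.}, 256. arXiv:0802.0646.

Bergsma, W. (2004). Testing conditional independence for continuous random variables. EURANDOM report.

Blum, J. R., Kiefer, J., and Rosenblatt, M. (1961). Distribution free tests of independence based on the sample distribution function. \emph{Ann. Math. Statist.}, 32.

Cai, Z., Li, R., and Zhang, Y. (2022). A distribution free conditional independence test with applications to causal discovery. \emph{J. Mach. Learn. Res.}, 23.

Ghoudi, K., Nasri, B. R., and R\'emillard, B. N. (2024). On testing for independence between generalized error models of several time series. arXiv:2410.24003.

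Gneiting, T., and Ranjan, R. (2013). Combining predictive distributions. \emph{Electron. J. Stat.}, 7. arXiv:1106.1638.

Justus, V. L., and Vieira, F. F. (2026). Covariate-adjusted statistical dependence representation through partial copulas: bounds and new insights. arXiv:2603.10941.

Kellerer, H. G. (1984). Duality theorems for marginal problems. \emph{Z. Wahrsch. Verw. Gebiete}, 67.

Li, S., Fan, Z., Liu, I., Morrison, P. S., and Liu, D. (2023). Surrogate method for partial association between mixed data with application to well-being survey analysis. arXiv:2306.05362.

Liu, D., Li, S., Yu, Y., and Moustaki, I. (2021). Assessing partial association between ordinal variables: quantification, visualization, and hypothesis testing. \emph{J. Amer. Statist. Assoc.}, 116.

Liu, D., and Zhang, H. (2018). Residuals and diagnostics for ordinal regression models: a surrogate approach. \emph{J. Amer. Statist. Assoc.}, 113.

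Patra, R. K., Sen, B., and Sz\'ekely, G. J. (2016). On a nonparametric notion of residual and its applications. \emph{Statist. Probab. Lett.}, 109.

Petersen, L., and Hansen, N. R. (2021). Testing conditional independence via quantile regression based partial copulas. \emph{J. Mach. Learn. Res.}, 22.

R\"uschendorf, L. (2009). On the distributional transform, Sklar's theorem, and the empirical copula process. \emph{J. Statist. Plann. Inference}, 139.

Sauer, T., Yorke, J. A., and Casdagli, M. (1991). Embedology. \emph{J. Stat. Phys.}, 65.

Shah, R. D., and Peters, J. (2020). The hardness of conditional independence testing and the generalised covariance measure. \emph{Ann. Statist.}, 48.

Song, K. (2009). Testing conditional independence via Rosenblatt transforms. \emph{Ann. Statist.}, 37.

Spanhel, F., and Kurz, M. S. (2016). The partial copula: properties and associated dependence measures. \emph{Statist. Probab. Lett.}, 119.

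\endgroup
\end{document}
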